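\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\R}{\mathbb R}
\newcommand{\pa}{\partial}
\newcommand{\les}{\lesssim}
\DeclareMathOperator{\sgn}{sgn}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\begin{document}
\title[A short proof of decay for Yang-Mills fields]{A short proof of the decay
of spherically symmetric $SU(2)$ Yang-Mills fields with small energy on the
Schwarzschild black hole}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ghanem and H\"afner showed that purely magnetic, spherically symmetric $SU(2)$
Yang-Mills fields of small energy on the Schwarzschild exterior satisfy a
Morawetz estimate, that their local energy decays, and that their middle
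components decay uniformly up to the event horizon. We give a short and
elementary proof of all these statements. It consists of two multiplier
identities on time slabs and an integration along characteristics. No red-shift
vector field, null flux or dyadic iteration is needed, and the non-degenerate
energy of the initial data disappears from the hypotheses.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{General introduction}

We consider spherically symmetric, purely magnetic $SU(2)$ Yang-Mills fields
outside a Schwarzschild black hole. Such fields need not decay. There is an
infinite family of stationary solutions of finite energy, described by Bizo\'n,
Rostworowski and Zengino\u{g}lu \cite{BRZ} and shown to be unstable by H\"afner
and Huneau \cite{HH}. For small energy, decay was proved by Ghanem and H\"afner
\cite[Theorem 3]{GH}. We know of no other proof of their theorem, and our
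purpose is to give a simpler one.

The argument of \cite{GH} has three parts. A Morawetz estimate is derived from a
radial multiplier and a nonlinear one, the latter being cut off in space with
several parameters to be adjusted. The conformal vector field
$v^2\pa_v+w^2\pa_w$ then gives decay away from the horizon. The third and
longest part reaches the horizon by the method of Dafermos-Rodnianski \cite{DR2}
and Ghanem \cite{G}. It requires a red-shift vector field, an auxiliary
Yang-Mills field with truncated data, and a pigeonhole argument for null fluxes
along a geometric sequence of times. We proceed as follows.

\begin{enumerate}
\item We truncate the nonlinear multiplier in the \emph{unknown}, and not in
space. All coefficients are then explicit, and positivity follows by completing
a square.
\item We replace the conformal vector field by $|v|\pa_v+|w|\pa_w$. Its bulk
term is bounded above by the Morawetz integrand, with no factor of $t$. This
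gives the local energy decay, together with one pointwise bound valid in the
whole exterior.
\item Near the horizon we insert this pointwise bound into the equation and
integrate once in $v$ and once in $w$. This replaces the whole third part.
\end{enumerate}

Let us say where the ingredients come from. The radial multiplier of
Section~\ref{secMor}, and the idea of combining it with the nonlinearity of the
equation, are due to \cite{GH}. For linear waves, short proofs of Morawetz
estimates by explicit global multipliers were given by Holzegel, Mavrogiannis
and Velozo Ruiz \cite{HMV}. Inside the light cone our second vector field is the
dilation field of Morawetz \cite{M}. Related weights in $v$ and $w$ are used by
Lindblad-Sterbenz \cite{LS} and, in one space dimension, by Luli-Yang-Yu
\cite{LYY}. The two repulsivity properties \eqref{repulsive} of the potential
appear in the work of Blue and Sterbenz \cite{BS}, who also reach the rate
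$v^{-1/2}$ near the horizon for scalar waves using only polynomial weights.
Integration along characteristics near the horizon is a familiar tool in
spherical symmetry, see Dafermos-Rodnianski \cite{DR1}. No estimate from any of
these papers is used below.

The second and third parts of \cite{GH} were designed with fields without
symmetry in mind. Our proof, in contrast, relies on the reduction to one space
dimension throughout.

\subsection{The exterior of the Schwarzschild black hole}

Fix the mass $m>0$. For $r>2m$ put
\[
N=1-\frac{2m}{r},\qquad P=\frac{N}{r^2},\qquad
x=r^*=r-3m+2m\log\frac{r-2m}{m}.
\]
The metric is $N(-dt^2+dx^2)+r^2(d\theta^2+\sin^2\theta\,d\phi^2)$, with
$(t,x)\in\R^2$. A dot denotes $\pa_t$ and a prime denotes $\pa_x=N\pa_r$. The
null coordinates are
\[
v=t+x,\qquad w=t-x,
\]
and the event horizon is reached as $w\to\infty$ with $v$ fixed. Hatted indices
$\hat v,\hat w,\hat\theta,\hat\phi$ refer to the frame $\pa_v$, $N^{-1}\pa_w$,
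$r^{-1}\pa_\theta$, $(r\sin\theta)^{-1}\pa_\phi$.

\subsection{The Yang-Mills equations and the scalar wave equation}

Let $\tau_1,\tau_2,\tau_3$ be a basis of $su(2)$ with $[\tau_1,\tau_2]=\tau_3$
and cyclically, and declare it orthonormal. In a suitable gauge, the fields
under consideration have the potential
\[
A=-W\tau_1\,d\theta+(\cos\theta\,\tau_3-W\sin\theta\,\tau_2)\,d\phi ,
\]
where $W=W(t,x)$ is real. The Yang-Mills equations become
\begin{equation}\label{eq}
\ddot W-W''+PWu=0,\qquad\text{where}\quad u\equiv W^2-1,
\end{equation}
see \cite{BRZ,GH}. The curvature $F$ satisfies $F_{\hat v\hat w}=0$ and
\begin{equation}\label{curv}
|F_{\hat\theta\hat\phi}|=\frac{|u|}{r^2},\qquad
|F_{\hat v\hat\theta}|=|F_{\hat v\hat\phi}|=\frac{|\pa_vW|}{r},\qquad
|F_{\hat w\hat\theta}|=|F_{\hat w\hat\phi}|=\frac{|\pa_wW|}{Nr}.
\end{equation}
By a \emph{solution} we mean a solution of \eqref{eq} such that
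\[
\dot W,\ W'\in C(\R;H^1(\R)),\qquad \sqrt P\,u\in C(\R;L^2(\R)).
\]
The fields to which \cite[Theorem 3]{GH} applies, namely those of
\cite[Corollary 1]{GH}, have this regularity. In particular $W$ belongs to
$C^1\cap H^2_{loc}(\R^2)$.

\subsection{Energy identities}\label{secEn}

Define the densities of energy and momentum by
\[
e=\dot W^2+W'^2+\tfrac12Pu^2,\qquad p=2\dot WW',\qquad\text{so that}\quad
|p|\le e .
\]
Multiplication of \eqref{eq} by $2\dot W$ and by $2W'$ gives
\begin{equation}\label{laws}
\dot e=p',\qquad \dot p=(e-Pu^2)'+\tfrac12P'u^2 .
\end{equation}

Every identity that we integrate over a slab $0\le t\le T$ has the form
$\dot J_0=J_1'+J_2$. On the slab we will have $J_1=O((1+|x|)e)$ and $J_2=O(e)$,
and $J_0$ will be either $O(e)$ or non-negative. Under these conditions
\begin{equation}\label{slab}
\int_\R J_0(T,x)\,dx=\int_\R J_0(0,x)\,dx+\int_0^T\!\!\int_\R J_2\,dx\,dt .
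\end{equation}
Indeed, test the identity against $\chi(x/L)$, where $\chi\in C_0^\infty(\R)$
equals $1$ on $[-1,1]$ and is non-increasing in $|x|$. The contribution of $J_1$
is $O(\int_0^T\int_{|x|\ge L}e)$, which tends to zero as $L\to\infty$. The other
terms converge by dominated or monotone convergence.

In particular, the energy $E=\int_\R e\,dx$ is conserved. We fix an initial time
$t_0$ and set
\begin{align*}
E^{(K)}&=\int_{\{t=t_0\}}\big[v^2(\pa_vW)^2+w^2(\pa_wW)^2
+(v^2+w^2)Pu^2\big]\,dx,\\
E_1&=\big(E+E^{(K)}\big)^{1/2}.
\end{align*}
By \eqref{curv}, $E$ and $E^{(K)}$ are the energies $E_F^{(\pa/\pa t)}$ and
$E_F^{(K)}(t_0)$ of \cite{GH}, up to positive numerical factors in front of the
individual terms. In the same sense, the integrand of \eqref{Mor} below is the
Morawetz integrand of \cite{GH}. Such factors have no effect on the statements.

\subsection{Main result}

Implicit constants never depend on the solution. They may depend on $m$, on
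$t_0$ when $E_1$ occurs, and on $R$ when we write $\les_R$.

\begin{theorem}\label{main}
There is $\epsilon=\epsilon(m)>0$ such that every solution with $E<\epsilon$
satisfies the Morawetz estimate
\begin{equation}\label{Mor}
\int_\R\int_\R\Big[P\dot W^2+PW'^2+\frac Pr(W^2-1)^2\Big]dx\,dt\les E .
\end{equation}
Suppose in addition that $E_1$ is finite (it need not be small). Then for all
$t$ and all $x_1<x_2$,
\begin{equation}\label{loc}
\int_{x_1}^{x_2}e(t,x)\,dx\les(1+|x_1|+|x_2|)\,\frac{E+E^{(K)}}{1+|t|}.
\end{equation}
Moreover $W$ extends continuously to the event horizon, and for every $R>2m$,
\begin{align}
|F_{\hat\theta\hat\phi}|+|F_{\hat v\hat w}|=\frac{|W^2-1|}{r^2}
&\les_R\frac{E_1}{(1+|v|+|w|)^{1/2}}&&\text{if } r\ge R,\label{far}\\
|F_{\hat\theta\hat\phi}|+|F_{\hat v\hat w}|\les|W^2-1|
&\les_R\frac{E_1+E_1^2}{(\max\{1,v\})^{1/2}}&&\text{if } 2m\le r\le R.
\label{near}
\end{align}
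In particular, the middle components are $O((\max\{1,v\})^{-1/2})$ uniformly in
$r\ge2m$.
\end{theorem}

\begin{remark}
This contains \cite[Theorem 3]{GH}. There, \eqref{near} is stated with the
numerator $E_2=[(1+E_1^2)^2+E^{\#}]^{1/2}$, where $E^{\#}$ is comparable to
\[
\int_{\{t=t_0\}}\big[N^{-1}(\pa_wW)^2+(\pa_vW)^2+r^{-2}u^2\big]dx .
\]
We have $E_1+E_1^2\le2E_2$, and Theorem \ref{main} also allows $E^{\#}=\infty$.
\end{remark}

\subsection{Normalizations}

Rescaling $t$ and $r$, we take $m=1$. On $t=t_0$, both $1+|v|$ and $1+|w|$ are
comparable to $1+|x|$. Also, a fixed time translation changes the right hand
sides of \eqref{loc}--\eqref{near} by bounded factors. We may therefore take
$t_0=0$, and the only property of $E_1$ that we use is
\begin{equation}\label{data}
\int_\R(1+|x|)^2e(0,x)\,dx\les E_1^2 .
\end{equation}
Since $W(-t,x)$ is again a solution, it is enough to prove
\eqref{Mor}--\eqref{far} for $t\ge0$. We always assume $E\le1$.

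Now $x=r-3+2\log(r-2)$, and
\begin{equation}\label{P}
P=\frac{r-2}{r^3},\qquad P'=-\frac{2(r-3)}{r^2}\,P,\qquad
P''=\frac{6r^2-40r+60}{r^4}\,P .
\end{equation}
Thus $|P'|+|P''|\les P$. For $x\le0$ we have $P\les\exp(x/2)$, and for $r\ge R$
we have $1+|x|\les_R r$. In particular $(1+|x|)P$ is bounded on $\R$.

\section{Proof of the Morawetz estimate}\label{secMor}

\subsection{A pointwise bound}

\begin{lemma}\label{Sob}
For all $(t,x)$,
\[
W^2(t,x)\les1+|x|,\qquad (Pu^2)(t,x)\les\int_x^{x+1}e(t,y)\,dy .
\]
\end{lemma}

\begin{proof}
Fix $t$. As $\int_0^1Pu^2dx\le2$, there is $x_0\in[0,1]$ with $|W(t,x_0)|\les1$.
The first bound follows from $|W(t,x)-W(t,x_0)|^2\le|x-x_0|E$. It implies that
$PW^2\les1$, whence
\[
|(Pu^2)'|\le|P'|u^2+4\sqrt P|W|\cdot\sqrt P|u|\,|W'|\les e .
\]
Now apply $\psi(x)\le\int_x^{x+1}(|\psi|+|\psi'|)\,dy$ to $\psi=Pu^2$.
\end{proof}

\subsection{The multiplier}

Let $f=\frac13-\frac1r$, so that $f'=P$. Define
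\[
G(W)=\begin{cases}\frac14(W^2-1)^2,&|W|\le1,\\[2pt]
(|W|-1)^2,&|W|\ge1,\end{cases}
\qquad g=\frac{dG}{dW},\qquad g_W=\frac{dg}{dW}.
\]
The function $G$ is $C^2$, and $g$ is the cubic $W(W^2-1)$ continued beyond
$\pm1$ by its tangent lines. For every real $W$ we have
\begin{equation}\label{g}
|g_W|\le2,\qquad |g|\le|u|,\qquad Wug\ge u^2-|u|^3,\qquad
0\le u^2-4G\le|u|^3 .
\end{equation}
For $|W|\le1$ this is clear from $g=Wu$ and $W^2=1+u$. For $|W|\ge1$, put
$k=2/(1+|W|)$. Then $g_W=2$, $g=ku\sgn W$ and $4G=k^2u^2$, and \eqref{g} follows
from $|W|^{-1}\le k\le1$ and $W^{-2}=(1+u)^{-1}\ge1-u$.

From \eqref{laws} and \eqref{eq} we obtain
\begin{align*}
\pa_t(fp)&=\big(f(e-Pu^2)\big)'-P(\dot W^2+W'^2)+\tfrac12(fP'+P^2)u^2,\\
\pa_t(Pg\dot W)&=(PgW'-P'G)'+Pg_W(\dot W^2-W'^2)+P''G-P^2Wug .
\end{align*}
Let $I(t)=\int_\R(fp+\frac25Pg\dot W)\,dx$. Since $f$ is bounded and
$|g|\le|u|$, we have $|I(t)|\les E$. By \eqref{slab},
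\begin{equation}\label{id}
I(0)-I(T)=\int_0^T\!\!\int_\R\Big[\big(1-\tfrac25g_W\big)P\dot W^2
+\big(1+\tfrac25g_W\big)PW'^2+\tfrac12Q\Big]dx\,dt,
\end{equation}
where
\[
Q=-(fP'+P^2)u^2-\tfrac45P''G+\tfrac45P^2Wug .
\]
Both coefficients $1\pm\frac25g_W$ are at least $\frac15$, whatever the size of
$W$. Hence \eqref{Mor} follows from \eqref{id} and the next lemma.

\subsection{Estimate of the nonlinear contribution}

\begin{lemma}
If $E$ is small enough, then $Q\gtrsim Pu^2/r$ everywhere.
\end{lemma}

\begin{proof}
By \eqref{P}, $P''+8P^2=r^{-4}(14(r-2)^2+4)P\ge0$. The last property in
\eqref{g} therefore gives
\[
-4P''G=-P''u^2+P''(u^2-4G)\ge-P''u^2-8P^2|u|^3 .
\]
Together with the third property in \eqref{g}, this yields
\[
Q\ge\Big(-fP'-\frac{P^2+P''}{5}\Big)u^2-\frac{12}{5}P^2|u|^3 .
\]
Again by \eqref{P},
\[
-fP'=\frac{P}{r^4}\cdot\frac{2r}{3}(r-3)^2,\qquad
P^2+P''=\frac{P}{r^4}\big(7(r-3)^2-3\big).
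\]
So the coefficient of $u^2$ is $r^{-4}PZ(r)$, with
\[
Z(r)=\Big(\frac{2r}{3}-\frac75\Big)(r-3)^2+\frac35 .
\]
The first term of $Z$ is at least $-\frac1{15}$ for $2\le r\le3$, and it is
non-negative for $r\ge3$. Thus $Z>0$ on $[2,\infty)$. As $Z/r^3\to\frac23$ at
infinity, there is a numerical constant $c>0$ with $Z\ge cr^3$ on $[2,\infty)$.
Using $rP\le\sqrt P$, we arrive at
\[
Q\ge\Big(c-\frac{12}{5}\sqrt P\,|u|\Big)\frac{Pu^2}{r}.
\]
Finally, $\sqrt P|u|\les\sqrt E$ by Lemma \ref{Sob}.
\end{proof}

This fixes $\epsilon$. No further smallness will be required.

\section{The proof of local energy decay}\label{secLoc}

\subsection{The vector field $S$}

For $t\ge0$ let
\[
S=|v|\pa_v+|w|\pa_w=a\,\pa_t+b\,\pa_x,\qquad
(a,b)=\begin{cases}(t,\,x),&|x|\le t,\\ (|x|,\,t\sgn x),&|x|\ge t.\end{cases}
\]
The functions $a$ and $b$ are Lipschitz, with $\dot a=b'$ and $\dot b=a'$ almost
everywhere. Hence \eqref{laws} gives
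\begin{equation}\label{S}
\pa_t(ae+bp)=\big(ap+b(e-Pu^2)\big)'+\big(b'P+\tfrac12bP'\big)u^2 .
\end{equation}
Since $\log(r-2)$ has the sign of $r-3$, we have $x(r-3)\ge(r-3)^2$. By
\eqref{P}, it follows that
\begin{equation}\label{repulsive}
xP'\le0,\qquad
P+\tfrac12xP'\le\Big(1-\frac{(r-3)^2}{r^2}\Big)P\le\frac{6P}{r}.
\end{equation}
We use the first inequality for $|x|>t$, where $b'=0$, and the second for
$|x|<t$, where $b=x$. In both regions, the last term of \eqref{S} is at most
$6Pu^2/r$.

\subsection{Local energy decay}

\begin{proposition}\label{weighted}
For $t\ge0$,
\[
\int_\R\frac{1+t+|x|}{1+|x|}\,e(t,x)\,dx\les E_1^2 .
\]
In particular, \eqref{loc} holds.
\end{proposition}

\begin{proof}
We have $ae+bp\ge(a-|b|)e=\big|t-|x|\big|\,e$, with equality at $t=0$. Integrate
\eqref{S} by means of \eqref{slab}, and use \eqref{Mor} and \eqref{data}:
\[
\int_\R\big|t-|x|\big|\,e(t,x)\,dx
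\le\int_\R|x|\,e(0,x)\,dx+6\int_0^\infty\!\!\int_\R\frac{Pu^2}{r}\,dx\,dt
\les E_1^2 .
\]
It remains to add the conserved energy and to observe that
\[
1+t+|x|\le1+\big|t-|x|\big|+2|x|\le2(1+|x|)\big(1+\big|t-|x|\big|\big).\qedhere
\]
\end{proof}

\subsection{Decay for the middle components away from the horizon}

The weight in Proposition \ref{weighted} varies by at most a factor $4$ on an
$x$-interval of length one. So Lemma \ref{Sob} gives, for all $t\ge0$ and all
$x\in\R$,
\begin{equation}\label{point}
Pu^2\les E_1^2\,\frac{1+|x|}{1+t+|x|}.
\end{equation}
If $r\ge R$, then $r^{-2}\les_RP$ and $1+|x|\les_Rr$. Therefore
\[
\frac{u^2}{r^4}\les_R\frac{E_1^2}{r\,(1+t+|x|)} .
\]
As $|v|+|w|\le2(t+|x|)$, this proves \eqref{far}.

\section{Decay for the middle components near the horizon}\label{secHor}

\subsection{Integration along characteristics}

We work in the quadrant $\{t\ge0,\ x\le0\}=\{w\ge|v|\}$, and write $[v,w]$ for
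the point with null coordinates $v$ and $w$. By \eqref{data} and the
Cauchy-Schwarz inequality,
\begin{equation}\label{tail}
\int_{-\infty}^{-w}\sqrt{e(0,x)}\,dx\les\frac{E_1}{(1+w)^{1/2}}
\qquad\text{for } w\ge0 .
\end{equation}

\begin{proposition}\label{char}
For $w\ge|v|$,
\[
\int_w^\infty\big|\pa_wW[v,\bar w]\big|\,d\bar w\les\frac{E_1}{(1+w)^{1/2}} .
\]
\end{proposition}

\begin{proof}
Equation \eqref{eq} reads $4\pa_v\pa_wW=-PWu$. In the quadrant we have $t+|x|=w$
and $\sqrt P\les\exp(x/4)$. Thus the first bound of Lemma \ref{Sob} and
\eqref{point} give
\[
4|\pa_v\pa_wW|=\sqrt P|W|\cdot\sqrt P|u|
\les\frac{E_1\sqrt P\,(1+|x|)}{(1+w)^{1/2}}
\les\frac{E_1\exp(x/5)}{(1+w)^{1/2}},\qquad x=\frac{v-w}{2}.
\]
Since $\pa_wW$ and $PWu$ are continuous, we may integrate in $v$ along every
line of constant $w$. We start from $[-w,w]$, which is the point $(t,x)=(0,-w)$,
and find
\[
\big|\pa_wW[v,w]\big|\les\sqrt{e(0,-w)}
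+\frac{E_1}{(1+w)^{1/2}}\exp\Big(\frac{v-w}{10}\Big).
\]
Now integrate in $w$. The first term is handled by \eqref{tail}, and the second
by $\int_w^\infty\exp((v-\bar w)/10)\,d\bar w\le10$.
\end{proof}

\subsection{End of the proof of Theorem \ref{main}}

By Proposition \ref{char}, $W[v,w]$ converges as $w\to\infty$, locally uniformly
in $v$. This is the continuous extension to the event horizon, and it suffices
to prove \eqref{near} for $r>2$.

Let $(t,x)=[v,w]$ lie in the quadrant. Put $s=\max\{v,0\}$ and
$\delta=E_1(1+s)^{-1/2}$. Proposition \ref{char} shows that
\[
\big|W[v,w]-W[v,|v|]\big|\les\delta .
\]
If $v\ge0$, then $[v,|v|]$ is the point $(s,0)$. If $v<0$, it is the point
$(0,v)$, and $|W(0,v)-W(0,0)|\les E_1=\delta$ by \eqref{tail}. In both cases
\[
|W(t,x)-W(s,0)|\les\delta .
\]
On the other hand, \eqref{point} gives
$\big||W(s,0)|-1\big|\le|u(s,0)|\les\delta$. Hence
$\big||W(t,x)|-1\big|\les\delta$, and
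\[
|u(t,x)|\les\delta+\delta^2\le\frac{E_1+E_1^2}{(\max\{1,v\})^{1/2}} .
\]
This is \eqref{near} for $t\ge0$ and $r\le3$.

If $t\le0$ and $r\le3$, then $v\le0$, and \eqref{near} only asks for
$|u|\les E_1+E_1^2$. This follows from the case just treated, applied to
$W(-t,x)$. Finally, for $3\le r\le R$, the estimate \eqref{near} follows from
\eqref{far} in the region $r\ge3$. The proof of Theorem \ref{main} is complete.
\qed

\end{document}
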